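\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\LIS}{\mathsf{LIS}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\TO}{\widetilde{O}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\TRLIS}{\textit{2D-Range-LIS}}
\newcommand{\CRLIS}{\textit{Colored-2D-Range-LIS}}

\title{A Simple Algorithm for Range Longest Increasing Subsequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We are given a sequence of $n$ real numbers and $m$ queries, each consisting of a range of indices and a range of values, and must report a longest increasing subsequence ($\LIS$) inside every query. Karthik C.\,S.\ and Rahul solved this problem in $\TO(\sqrt n\,(m+n))+O(k)$ time, where $k$ is the total length of the output. They used one algorithm for short answers and another, randomized, for long ones. We give a short and self-contained proof of their theorem.
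\begin{description}
\item[2D Range Queries:] Our algorithm is deterministic and takes $O((m+n)\sqrt n\log n+k)$ time. It is the textbook $\LIS$ sweep, run on arrays that are divided into $\sqrt n$ blocks, and it treats short and long answers alike. Its one structural ingredient is a variant of Korogi's single-crossing lemma, which we prove directly in a few lines.
\item[Relatives:] With trees in place of blocks, the same algorithm also yields their upper bounds for colored sequences, and improves the uncolored bound to $\TO(m+n)+O(k)$.
\end{description}
\end{abstract}

\section{Introduction}

Let $(a_1,\ldots,a_n)$ be a sequence of distinct real numbers. Draw $a_i$ as the point $p_i=(i,a_i)$, call $a_i$ its \emph{height}, and let $\mP$ be the set of these points. An increasing subsequence then becomes a \emph{chain}: a list of points, each above and to the right of the one before. For $X\subseteq\mP$, we write $\LIS(X)$ for the number of points in a longest chain of $X$. One such chain can be found in $O(n\log n)$ time~\cite{Fre75}. Our subject is finding one in each of many rectangles.

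\paragraph{Problem-I: Two dimensional range $\LIS$ problem.}
An instance of \TRLIS{} consists of $\mP$ and $m$ axis-aligned rectangles. For each rectangle $q$ we must report a longest chain of $\mP\cap q$. Let $k_q$ be its length, and let $k=\sum_q k_q$. The main theorem of Karthik C.\,S.\ and Rahul~\cite[Theorem~1]{KR26} is a randomized algorithm with running time\footnote{Factors polylogarithmic in $m+n$ are suppressed by $\TO$. We work on a RAM and only compare the input reals. Theorem numbers from~\cite{KR26} refer to its arXiv version.} $\TO(\sqrt n\,(m+n))+O(k)$. We give a simpler proof, of a slightly stronger statement.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm for \TRLIS{} with running time $O((m+n)\sqrt n\log n+k)$.
\end{theorem}

The proof is contained in Sections~\ref{sec:ceilings} and~\ref{sec:together} and invokes no outside result. A change of data structure then removes the factor $\sqrt n$, which answers the first open problem of~\cite{KR26}.

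\begin{theorem}\label{thm:linear}
There is a deterministic algorithm for \TRLIS{} with running time $\TO(m+n)+O(k)$.
\end{theorem}

\paragraph{Problem-II: Colored 2D range $\LIS$ problem.}
In \CRLIS{} the points have colors, and each query asks for a longest monochromatic chain in its rectangle. The next theorem implies the two remaining upper bounds of~\cite{KR26}, namely Theorems~2 and~4 there. It was first obtained by di Gravina and Di Gregorio~\cite{dGDG26}; we include it because it follows quickly from our algorithm.

\begin{theorem}\label{thm:color}
There is a deterministic algorithm for \CRLIS{} with running time $\TO(\sqrt n\,(m+n))+O(k)$.
\end{theorem}

\subsection{Related Works}

\paragraph{One dimensional queries.}
For queries that restrict only the indices, Tiskin~\cite{Tis10} computed the lengths in near-linear time by multiplying unit-Monge matrices. Gawrychowski, Gorbachev and Kociumaka~\cite{GGK25} extended this to reporting. Korogi~\cite{Kor26} recently found a more elementary solution, which also handles weights. It runs the $\LIS$ sweep on whole functions, and shows by a planar path exchange (cf.~\cite{Sch98}) that two functions being merged cross only once. The functions are stored in persistent segment trees whose lazy tags carry pieces of the output. Koo and Moschetti~\cite{KM26} applied this idea to clique problems.

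\paragraph{Two dimensional queries.}
We know of two earlier proofs of the bound $\TO(\sqrt n\,(m+n))+O(k)$. The original one~\cite{KR26} finds answers of length at most $\sqrt n$ by recursion on a vertical line, a dynamic program over lengths, and 3D range trees. It finds longer answers by random sampling, a second dynamic program, and 4D range trees. The other proof~\cite[Theorems~5.1 and~5.2]{dGDG26} extends Korogi's structure to three-sided queries, builds one copy for each of about $\sqrt m$ vertical lines, and runs a further dynamic program for every query. It gives $\TO(n\sqrt m+m)+O(k)$, even with colors and weights. The same paper also obtains $\TO(m+n+k)$ from~\cite{GGK25} and totally monotone matrix searching. That bound is not linear in $k$, so it does not imply Theorem~\ref{thm:main}.

\paragraph{What is borrowed.}
The recursion on a vertical line comes from the first technique of~\cite{KR26}, and the jumps defined below are the ``lowest peaks'' of that paper. The sweep on functions and Lemma~\ref{lem:cross} are variants of Algorithm~3 and Lemmas~3.1 and~3.2 of~\cite{Kor26}. Our contribution is to combine them so that the heavier parts of both earlier proofs disappear. We obtain all the lowest peaks rather than the first $\sqrt n$, so there is no separate case for long answers and no sampling. We store functions as plain arrays in blocks, which can be read in constant time. Ordinary successor pointers then report the answer, and no persistent trees or tags carrying subsequences are needed.

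\subsection{Our technique: One algorithm for small and large $\LIS$}

\paragraph{Idea-1: Few heights matter.}
Suppose that a query $q$ crosses a fixed vertical line. Its answer is a left chain that stays at or below some \emph{ceiling} $y$, followed by a right chain that stays above $y$. It is enough to try the ceilings at which the best left chain gets longer. There are at most $k_q$ of them, so the output pays for trying them all.

\paragraph{Idea-2: All ceilings at once.}
For a single ceiling, the best left chains of all the queries are found by the textbook sweep, which only adds one to a number or takes the larger of two numbers. We run this sweep once, on arrays indexed by $y$. The maximum of two such arrays turns out to be a prefix of one followed by a suffix of the other.

\paragraph{Idea-3: Only one block is new.}
Divide the arrays into blocks of length $\sqrt n$. Joining a prefix to a suffix reuses all blocks but one, so each step of the sweep costs $O(\sqrt n)$.

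\paragraph{Organization of the paper.}
Section~\ref{sec:ceilings} develops Ideas~2 and~3. Section~\ref{sec:together} adds Idea~1 and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:trees} proves Theorems~\ref{thm:linear} and~\ref{thm:color}, and Section~\ref{sec:open} poses two questions.

\section{The technique: Handling all ceilings at once}\label{sec:ceilings}

Replace heights by their ranks, so that they are $1,\ldots,n$, and write $h(p)$ for the height of $p$. All arrays are indexed by $0,\ldots,n$. A \emph{jump} of an array $f$ is a position $y\ge1$ with $f(y)>f(y-1)$. This section establishes the following.

\begin{theorem}\label{thm:ceilings}
Let $X\subseteq\mP$, and let $m$ corners $(x_1,y_1)\in\{1,\ldots,n\}^2$ be given. In $O((m+n)\sqrt n\log n)$ time we can represent, for every corner, the array
\[
f(y)=\LIS\bigl(X\cap([x_1,n]\times[y_1,y])\bigr).
\]
Given $y$, we can then read $f(y)$ in $O(1)$ time, list the jumps of $f$ up to $y$ in $O(\sqrt n+f(y))$ time, and report a chain attaining $f(y)$ in $O(1+f(y))$ time.
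\end{theorem}

\paragraph{Single crossing.}
For $U\subseteq X$, let $f_U(y)$ be the length of a longest chain of $X$ that \emph{starts} in $U$ and has no point higher than $y$, or $0$ if there is no such chain. The array in Theorem~\ref{thm:ceilings} is $f_U$ for $U=X\cap([x_1,n]\times[y_1,n])$, because a chain that starts in this quadrant stays in it.

\begin{lemma}\label{lem:cross}
Suppose that every point of $U$ is lower than every point of $V$. If $f_V(y)>f_U(y)$, then $f_V(z)>f_U(z)$ for all $z\ge y$.
\end{lemma}

\begin{proof}
Let $v_1,\ldots,v_r$ attain $f_V(y)$, and let $u_1,\ldots,u_t$ attain $f_U(z)$. If $t<r$ we are done, so assume $t\ge r$. Since $f_U(y)<r$, we have $h(u_r)>y\ge h(v_r)$. On the other hand $h(u_1)<h(v_1)$. Hence some $i<r$ satisfies
\[
h(u_i)\le h(v_i)<h(v_{i+1})<h(u_{i+1}).
\]
If $u_i$ were to the left of $v_{i+1}$, the chain $u_1,\ldots,u_i,v_{i+1},\ldots,v_r$ would give $f_U(y)\ge r$. So $v_{i+1}$ is to the left of $u_i$, and therefore of $u_{i+1}$. The chain $v_1,\ldots,v_{i+1},u_{i+1},\ldots,u_t$ now gives $f_V(z)\ge t+1$.
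\end{proof}

\paragraph{Arrays in blocks.}
Let $\cut(A,B,\theta)$ be the array that agrees with $A$ at positions $y<\theta$ and with $B$ at positions $y\ge\theta$.

\begin{lemma}\label{lem:blocks}
Integer arrays can be stored so that reading an entry takes $O(1)$ time, and forming $A+c$ (for an integer $c$) or $\cut(A,B,\theta)$ takes $O(\sqrt n)$ time and leaves $A$ and $B$ intact. The jumps up to a given position can be listed in $O(\sqrt n)$ time plus $O(1)$ per jump.
\end{lemma}

\begin{proof}
Divide the positions into $O(\sqrt n)$ blocks of at most $\lceil\sqrt n\,\rceil$ consecutive positions. For each block, an array stores a pair: a pointer to an explicit vector of values, and an offset to be added to all of them. Vectors are never modified, so arrays may share them. Each vector is stored with the sorted list of its own jumps.

To form $A+c$, copy the pairs and add $c$ to the offsets. To form $\cut(A,B,\theta)$, copy the pair of $A$ or of $B$ for every block that lies on one side of $\theta$. At most one block remains, and for it we write out a new vector and its jumps. To list jumps, go through the blocks in order, testing the first position of each directly and reading the others from the stored list.
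\end{proof}

\paragraph{Two rules.}
Whenever $f_U(y)>0$, let $s_U(y)$ be the index of the first point of some chain attaining $f_U(y)$; elsewhere $s_U(y)$ is arbitrary. We call $(f_U,s_U)$ a \emph{table} of $U$. Let $\mathbf 0$ be the zero array, which we build once; then $(\mathbf 0,\mathbf 0)$ is a table of $\emptyset$. Let $NE(p)$ be the set of points of $X$ strictly above and to the right of $p$. By Lemma~\ref{lem:blocks}, each of the following rules takes $O(\sqrt n)$ time.
\begin{description}
\item[Point rule:] A chain starting at $p_i$ either stops there or continues with a chain starting in $NE(p_i)$. So a table of $\{p_i\}$ is
\[
f_{\{p_i\}}=\cut\bigl(\mathbf 0,\ f_{NE(p_i)}+1,\ h(p_i)\bigr),\qquad s_{\{p_i\}}=\mathbf 0+i.
\]
\item[Union rule:] Suppose that every point of $U$ is lower than every point of $V$. By Lemma~\ref{lem:cross}, binary search finds $\theta\in\{0,\ldots,n+1\}$ such that $f_V(y)>f_U(y)$ exactly when $y\ge\theta$. Since $f_{U\cup V}=\max(f_U,f_V)$, a table of $U\cup V$ is
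\[
f_{U\cup V}=\cut(f_U,f_V,\theta),\qquad s_{U\cup V}=\cut(s_U,s_V,\theta).
\]
\end{description}

\paragraph{The sweep.}
Take a balanced binary tree whose leaves are the heights $1,\ldots,n$. We insert the points of $X$ from right to left. Each node points to a table of the inserted points whose heights lie in its subtree, initially the table of $\emptyset$. Any range of heights $[b,n]$ is the disjoint union of $O(\log n)$ subtrees. Applying the union rule to them from lowest to highest gives a table of all inserted points of height at least $b$; call this operation $\mathsf{collect}(b)$. For $x=n,n-1,\ldots,1$, do the following.
\begin{enumerate}
\item If $p_x\in X$, obtain a table of $NE(p_x)$ from $\mathsf{collect}(h(p_x)+1)$, and save it. Apply the point rule, put the result in leaf $h(p_x)$, and update the ancestors of this leaf by the union rule.
\item For every corner $(x_1,y_1)$ with $x_1=x$, save the table $\mathsf{collect}(y_1)$. This is a table of $X\cap([x_1,n]\times[y_1,n])$.
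\end{enumerate}
Each point and each corner uses $O(\log n)$ rules, so the sweep takes $O((m+n)\sqrt n\log n)$ time.

\paragraph{Reporting.}
If $f_U(y)>0$, output the point $p$ with index $s_U(y)$. The rest of a longest chain from $p$ has length $f_{NE(p)}(y)=f_U(y)-1$, so we continue in the saved table of $NE(p)$ with the same $y$. This costs $O(1)$ per point. Finally, $f_U$ is nondecreasing and $f_U(0)=0$, so it has at most $f_U(y)$ jumps up to $y$. Theorem~\ref{thm:ceilings} follows.

\section{Putting all the pieces together}\label{sec:together}

\paragraph{Queries that cross the middle.}
Let $x^*=\lfloor n/2\rfloor$. Let $\mP_\le$ be the set of points with index at most $x^*$, and let $\mP_>$ be the rest. Consider a query $q=[x_1,x_2]\times[y_1,y_2]$ with $x_1\le x^*<x_2$. Translate its range of values into ranks by binary search; if no rank is left, the answer is empty. Define
\[
f_q(y)=\LIS\bigl(\mP_\le\cap([x_1,n]\times[y_1,y])\bigr),\qquad
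g_q(y)=\LIS\bigl(\mP_>\cap([1,x_2]\times[y+1,y_2])\bigr).
\]

\begin{lemma}\label{lem:stitch}
$\LIS(\mP\cap q)$ is the maximum of $f_q(y)+g_q(y)$ over $y_1-1\le y\le y_2$. The maximum is attained at $y_1-1$ or at a jump of $f_q$.
\end{lemma}

\begin{proof}
For $y$ in this range, a chain attaining $f_q(y)$ followed by a chain attaining $g_q(y)$ is a chain inside $q$. Conversely, given a chain inside $q$, let $y$ be the height of its last point in $\mP_\le$, or $y_1-1$ if it has none. Its two parts have at most $f_q(y)$ and $g_q(y)$ points. Lastly, if $y\ge y_1$ is not a jump of $f_q$, then $y-1$ is at least as good as $y$, because $g_q$ is nonincreasing.
\end{proof}

Theorem~\ref{thm:ceilings} with $X=\mP_\le$ provides $f_q$ for all such queries. Applied to $\mP_>$ after the half-turn $(x,y)\mapsto(n+1-x,\,n+1-y)$, it provides $g_q$, with $y$ replaced by $n-y$ and chains reversed.

To answer $q$, evaluate $f_q+g_q$ at $y_1-1$ and at the jumps of $f_q$ up to $y_2$, all of which are at least $y_1$. Then report the two chains for the best $y$. Since $f_q(y_2)\le k_q$, this takes $O(\sqrt n+k_q)$ time.

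\paragraph{Recursion.}
Every other query lies entirely in one half, and we recurse on the two halves, recomputing ranks in each. A single point is trivial. A call that has $n'$ points and answers $m'$ queries itself takes $O((m'+n')\sqrt{n'}\log n)$ time, plus time linear in its output. Each query is passed down $O(\log n)$ times and answered once. The calls at depth $d$ have $O(n/2^d)$ points each and at most $n$ points in all. The total time is therefore
\[
O\Bigl(m\sqrt n\log n+\sum_{d\ge0}n\sqrt{n/2^d}\,\log n+k\Bigr)=O\bigl((m+n)\sqrt n\log n+k\bigr),
\]
and Theorem~\ref{thm:main} is proved.

\paragraph{Remark.}
The queries need not be known in advance. If each node of the sweep's tree remembers its successive tables, then $\mathsf{collect}$ can be run afterwards for any $x_1$, with one binary search per node used. This gives $O(n^{3/2}\log n)$ preprocessing time and $O(\sqrt n\log n+k_q)$ query time, so the data structure version of the theorem in~\cite{KR26} follows too.

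\section{The relatives: Trees in place of blocks}\label{sec:trees}

Nothing in this section is needed for Theorem~\ref{thm:main}. We keep the algorithm, drop the arrays $s_U$, and store the arrays $f_U$ in persistent trees, as in~\cite{Kor26}.

Halve the range $\{0,\ldots,n\}$ recursively. An array over one of the resulting intervals $I$ consists of an offset and, if $|I|>1$, a pointer to a \emph{record}. The record holds two arrays over the two halves of $I$, and is never modified. An entry is the sum of the offsets on the path to it. Reading thus takes $O(\log n)$ time, and adding a constant takes $O(1)$ time.

To cut two arrays over $I$, return one of them if $I$ lies on one side of $\theta$. Otherwise add the offset of each to copies of its two halves, cut the halves recursively, and return a new record with offset $0$. Only one interval at each depth is split by $\theta$, so a cut takes $O(\log n)$ time and creates $O(\log n)$ records. The two sweeps now take $\TO(m+n)$ time.

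In the sweep of $\mP_>$, reverse the order of positions, so that $g_q(y)$ is stored at position $y$. With two more cuts per query, set $f_q$ to zero above $y_2$ and $g_q$ to zero below $y_1-1$. Both arrays now vanish outside $[y_1-1,y_2]$. By Lemma~\ref{lem:stitch}, $\LIS(\mP\cap q)$ is the largest entry of $f_q+g_q$.

\subsection{2D Range $\LIS$ problem}

Represent a nonempty list as a single item or as a pair of pointers to nonempty lists, together with its length. Two lists can then be concatenated in $O(1)$ time, and a list can be printed in linear time. We use such lists in two ways.

First, following~\cite{Kor26}, replace each offset by a list of that many points. Adding offsets becomes concatenation, with the parent's list first, and the point rule puts $p_i$ in front instead of adding $1$. By induction over the rules, the lists on the path to position $y$ spell out a chain attaining $f_U(y)$.

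Second, let each record store its first and last values, and the sorted list of positions where its value changes, with the amounts. Adding a constant does not affect the changes, so these data are obtained from the two halves in $O(1)$ time.

Each of $f_q$ and $g_q$ changes at most $k_q+1$ times. Merging their two lists finds the best $y$ in $O(k_q+1)$ time, and the two chains are printed in $O(k_q+\log n)$ time. The recursion of Section~\ref{sec:together} now gives Theorem~\ref{thm:linear}.

\subsection{Colored 2D Range $\LIS$ problem}

Here we cannot spend time proportional to the $\LIS$ of every color, so we need the lengths alone.

\begin{lemma}\label{lem:lengths}
The values $\LIS(\mP\cap q)$ for $m\ge1$ queries can be computed in $\TO(n\sqrt m+m)$ time.
\end{lemma}

\begin{proof}
The recursion costs a logarithmic factor, so it suffices to treat queries that cross the middle. For two records over the same interval, the largest entry of their sum is obtained in $O(1)$ time from the corresponding values for the two halves. Evaluate this recursively for $f_q$ and $g_q$, and remember the result for every pair of records in a search tree shared by all queries. It remains to count the distinct pairs.

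Each query gives rise to at most one pair over each interval. Call a record \emph{private} if it was created for a query. There are $\TO(m)$ private records. Each occurs only in the arrays of its own query, and hence in at most one pair. Let $n_I$ be the number of other records over $I$, so that $\sum_I n_I=\TO(n)$. These records form at most $\min(m,n_I^2)\le n_I\sqrt m$ of the pairs over $I$. The total is $\TO(n\sqrt m+m)$.
\end{proof}

As in~\cite{KR26}, call a color \emph{light} if it has at most $\sqrt n$ points, and \emph{heavy} otherwise.

\paragraph{Heavy colors.}
There are at most $\sqrt n$ of them. Applying Lemma~\ref{lem:lengths} to each takes $\TO(n\sqrt m+m\sqrt n)$ time in total, and $n\sqrt m\le\sqrt n\,(m+n)$.

\paragraph{Light colors.}
We follow the third technique of~\cite{KR26}. From each light point $p$, run the ordinary $\LIS$ dynamic program within its color. This finds the length of a longest monochromatic chain from $p$ to each $p'$ that it can reach, including $p'=p$. There are at most $n^{3/2}$ such pairs $(p,p')$, and the time is $\TO(n^{3/2})$. A chain lies in $q$ exactly when its two ends do. So the best light color is found by a range maximum query on the pairs, viewed as weighted points in $\mathbb R^4$. A range tree~\cite{BCKO08} answers such queries in polylogarithmic time after near-linear preprocessing.

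\paragraph{Overall algorithm.}
We now know a best color for every query. Apply Theorem~\ref{thm:main} to each color, with the queries that it won. This takes $\TO(\sqrt n\,(m+n))+O(k)$ time in total, which proves Theorem~\ref{thm:color}.

\section{Open Problems}\label{sec:open}

\begin{itemize}
\item Can the lengths alone be computed in $\TO(m+n)$ time? Theorem~\ref{thm:linear} charges the search for the best ceiling to the output, and Lemma~\ref{lem:lengths} spends $\TO(n\sqrt m+m)$ time on it.
\item Does Theorem~\ref{thm:linear} extend to weighted points? Single crossing survives~\cite{Kor26}, but the number of jumps is no longer bounded by the length of the answer.
\end{itemize}

\end{document}
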